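# Spike and slab credible sets are honest after random replication

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sparse normal means model, adaptive credible balls are known to be confidence sets under an excessive-bias condition, and no method can do without some such restriction. We show that the restriction can be dropped if $o(n)$ further measurements are made on random coordinates, with Pareto-distributed numbers of replicates. When the sparsity parameter is fitted to these replicates by marginal likelihood, the spike and slab credible ball covers every vector of $\mathbb R^n$. The blow-up factor can be arbitrarily close to one, and the squared radius adapts to the minimax risk $2s\log(n/s)$, constant included, down to $s=\log^2n$. The same design certifies the loss of any estimator, and gives honest $L^2$-balls in nonparametric regression that adapt to all smoothness levels. We also find the exact order of the price of honesty with $n$ extra measurements. In squared diameter it is $\sqrt n$ for deterministic designs, $\log^2n$ for randomised designs and $\log n$ for sequential designs. Most results extend to $d_q$-losses, $q<2$.

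## 1 Introduction

### 1.1 Setting

The data are
$$X_i=\theta_{0,i}+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
with independent standard normal errors. Let $\ell_0[s]$ be the set of vectors with at most $s$ nonzero entries, and let $d_q(\theta,\theta')=\sum_i|\theta_i-\theta_i'|^q$ for $0<q\le2$. If $s\to\infty$ and $s/n\to0$, the minimax $d_q$-risk over $\ell_0[s]$ is $(1+o(1))\,s(2\log(n/s))^{q/2}$, see [1, 12].

A confidence set is *honest* if its coverage holds uniformly over the parameter space. It is *adaptive* if its size matches the minimax risk without knowledge of $s$. In model (1) the two requirements conflict. The usual remedy deletes the offending parameters by an assumption that cannot be checked from the data.We keep all parameters and let the experimenter measure coordinates again. Each extra measurement is of the form (1), with fresh noise, and the *cost* $N$ of a design is their expected number. Measuring every coordinate twice does not ease the conflict. We show that $o(n)$ extra measurements resolve it, provided they are placed at random and in the right proportions.

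### 1.2 Spike and slab prior and posterior

Let $\gamma$ be a symmetric density and $\Pi_\alpha=\bigotimes_{i\le n}\{(1-\alpha)\delta_0+\alpha\gamma\}$. Suppose a coordinate has been measured $w$ times, and $z$ is $\sqrt w$ times the average. The Bayes factor of the slab and its posterior weight are
$$\Lambda_w(z)=\int e^{\sqrt w\,zu-wu^2/2}\gamma(u)\,du,\qquad a(z,w)=\frac{\alpha\Lambda_w(z)}{1-\alpha+\alpha\Lambda_w(z)} .$$
Write $a(z)=a(z,1)$, $g=\phi*\gamma$ and $\gamma_z(u)=\phi(z-u)\gamma(u)/g(z)$, where $\phi$ is the standard normal density. Under (1), the posterior $\Pi_\alpha(\cdot\mid X)$ is the product of the laws
$$\pi(\cdot\mid X_i)=(1-a(X_i))\delta_0+a(X_i)\gamma_{X_i}.$$
Its coordinatewise median is denoted by $\hat\theta_\alpha$.

### 1.3 Random replication and empirical Bayes estimation of $\alpha$

Fix an integer $2\le m\le n$. Independently for $k=1,\dots,m$, draw an index $I_k$ uniformly from $\{1,\dots,n\}$ and a number $U_k$ uniformly from $(0,1)$. Set
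$$V_k=\max(U_k,1/m)^{1/q},\qquad W_k=\lceil V_k^{-2}\rceil .\tag{2}$$
Measure coordinate $I_k$ a further $W_k$ times, and let $Y_k$ be the average of these replicates. The design is drawn before any data are seen. Its cost is $N=m\log m+O(m)$ if $q=2$, and $N\asymp m^{2/q}$ if $q<2$.

We use the marginal maximum likelihood estimator (MMLE) of Johnstone and Silverman [15], computed from the replicates:
$$\hat\alpha=\operatorname*{argmax}_{\alpha_-\le\alpha\le\alpha_+}\ \sum_{k=1}^m\log\big\{1-\alpha+\alpha\Lambda_{W_k}(\sqrt{W_k}\,Y_k)\big\}.\tag{3}$$
An index drawn twice enters the sum twice. The endpoints satisfy
$$\alpha_-=K_n(\log m)^{q/2}/m<\alpha_+,\qquad K_n\to\infty,\qquad\alpha_+\to0,\tag{4}$$
and both limits may be arbitrarily slow.

### 1.4 Motivating results

*Fact 1 (Castillo and Szabó [10], Theorems 3 and 4).* Say that $\theta_0$ satisfies the excessive-bias condition if, for some $\ell\ge\log^2n$, at least $\ell/C$ coordinates exceed $A\sqrt{2\log(n/\ell)}$ in absolute value, where $A>1$, while the others have $\sum|\theta_{0,i}|^q\le D\ell\log^{q/2}(n/\ell)$. For such vectors and a heavy-tailed slab, the MMLE credible ball in model (1) has optimal size. It covers after a blow-up that depends on the constants of the condition. For $q=2$ and highly sparse vectors, no method survives if one of these constants is allowed to degenerate.

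*Fact 2 ([17, 4]).* In model (1), a confidence ball that is honest over $\mathbb R^n$ has squared radius at least of order $\sqrt n$, even at $\theta_0=0$. Belitser and Nurushev [5] construct honest balls whose squared radius is of the order of the oracle rate plus $\sqrt n$.

### 1.5 Brief overview of related results

Coverage under excessive-bias conditions is also proved in [5, 21], and the obstruction in sparse regression is established in [18]. In smoothness scales, honest $L^2$-adaptation is confined to a range $[\beta,2\beta]$; see [7, 19], and [3] for a recent instance with random design. Beyond that range one assumes self-similarity or polished tails [20].

The law (2) comes from the theory of data streams. It is the *precision sampling* of Andoni, Krauthgamer and Onak [2], which builds on [14], and the counting statistic of Theorem 2 is a statistical version of their estimator. Ward [22] validates sparse reconstructions with extra random linear measurements, which are not available when coordinates or function values are measured one at a time. Repeated observations are used in [8] to deal with an unknown variance and in [16] for distribution-free intervals. Sequential allocation for detection and support recovery is studied in [11, 13].

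To our knowledge, the following are new: that replication removes the obstruction to honest adaptation, that marginal likelihood then calibrates the posterior spread by itself, and the optimal rates of Theorem 4. As in [15, 10], we locate the MMLE through the sign of the score.

### 1.6 Outline and notation

Section 2 states the results and Section 3 discusses them. Section 4 contains estimates for one coordinate, Section 5 the proofs of the upper bounds, and Section 6 those of the lower bounds.

The probability $P_{\theta_0}$ refers to both the noise and the design. The letter $\xi$ denotes a standard normal variable, and $c,C$ are positive constants that may change from line to line. We write $\mathrm{diam}_q$ for the $d_q$-diameter.

## 2 Main results

### 2.1 Slab distributions

For $b\in(0,1]$, take
$$\gamma(u)=\frac{|u|^{b-1}e^{-|u|}}{2\Gamma(b)},\qquad \kappa=\int|u|^q\gamma(u)\,du\le2 .$$
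The case $b=1$ is the Laplace slab.

### 2.2 Honest adaptive credible sets

Fix $\beta\in(0,1)$. Let $r_\alpha$ be the smallest $r$ such that $\Pi_\alpha(d_q(\theta,\hat\theta_\alpha)\le r\mid X)\ge1-\beta$. If $\hat\alpha<\alpha_+$, set
$$\mathcal C=\{\theta:\ d_q(\theta,\hat\theta_{\hat\alpha})\le M r_{\hat\alpha}\}.$$
If $\hat\alpha=\alpha_+$, the replicates indicate a dense vector, and we set $\mathcal C=\{\theta:d_q(\theta,X)\le Mn\}$. Size is measured against the oracle rate
$$R_q(\theta)=\min_{J\subset\{1,\dots,n\}}\Big\{|J|\big(2\log(en/|J|)\big)^{q/2}+2\sum_{i\notin J}|\theta_i|^q\Big\},$$
where the first term is zero for $J=\emptyset$. On $\ell_0[s]$ we have $R_q\le s(2\log(en/s))^{q/2}$, which is asymptotically the minimax risk of model (1).

**Theorem 1.** *Let $q\in(0,2]$, $b\in(0,1]$ and $M>1+b/2$, and assume (4). Then*
$$\inf_{\theta_0\in\mathbb R^n}P_{\theta_0}(\theta_0\in\mathcal C)\to1 .$$
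*Moreover, for every $\epsilon>0$, uniformly over $\theta_0$ with $R_q(\theta_0)\le\kappa n\alpha_+/2$,*
$$P_{\theta_0}\Big(\hat\alpha<\alpha_+,\ \ r_{\hat\alpha}\le(1+\epsilon)\max\{R_q(\theta_0),\kappa n\alpha_-\}\Big)\to1 .$$

For $q=2$, take $m=\lceil n/(\log n)^{3/2}\rceil$ and $K_n=\log\log n$. The cost is about $n/\sqrt{\log n}$, and $n\alpha_-=o(\log^3n)$. So the ball is honest over $\mathbb R^n$, and its squared radius on $\ell_0[s]$ is at most
$$(M+o(1))\,2s\log(n/s)$$
whenever $s\ge\log^2n$ and $s\log(n/s)=o(n\alpha_+)$. This includes the highly sparse regime of Fact 1.

For $q<2$, the choice $m=\lceil n^{q/2}/\log n\rceil$ costs $o(n)$. It gives the same conclusion for $s\ge n^{1-q/2+\eta}$, for any fixed $\eta>0$.

The blow-up does not depend on any property of $\theta_0$, and can be taken close to one by choosing $b$ small. The Laplace slab is allowed, although it gives suboptimal posteriors when the MMLE is computed from (1), see [9].

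The mechanism is as follows. With $t=\sqrt{2\log(1/\alpha)}$, the replicates detect a coordinate of size $x$ with probability about $\min(|x|/t,1)^q$. The likelihood equation therefore reads approximately
$$\sum_i\min(|\theta_{0,i}|,t)^q=\kappa n\alpha .$$
The left side bounds the loss of the posterior median, and the right side is the posterior spread.

### 2.3 Arbitrary estimators and nonparametric regression

Let $f$ be an unknown function on a probability space $(\mathcal X,P)$. Suppose that at any chosen $x$ we can observe $f(x)$ plus an independent error $\zeta$ with $Ee^{s\zeta}\le e^{s^2/2}$ for all real $s$. The law of $\zeta$ may be unknown and may depend on $x$.

Let $\hat f$ be an estimator computed from other data, with $|f-\hat f|\le\bar h$ for a known $\bar h$. Put $D=\int|f-\hat f|^q\,dP$. Draw $x_1,\dots,x_m$ independently from $P$, and let $Y_k$ be the average of $W_k$ observations at $x_k$, with $W_k$ as in (2). For $\epsilon\in(0,1)$ and $v>0$, define $\tau=\max\{\bar h,2\sqrt{\log m}/\epsilon\}$ and
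$$S=\#\{k:|Y_k-\hat f(x_k)|>\tau V_k\},\qquad \hat D=\frac{(1+\epsilon)^q\tau^q}{m}\Big(1+\frac{S+v/\epsilon}{1-\epsilon}\Big).$$

**Theorem 2.** *For every $f$ and $\hat f$ as above, with probability at least $1-2e^{-v}-2/m$,*
$$D\le\hat D\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^{q+1}D+C_\epsilon(1+v)\frac{\tau^q}{m}.$$

*Nonparametric regression.* Let $f$ be a measurable function on $[0,1]^d$ with a known bound, and clip $\hat f$ to that bound. Out of $n$ observations, spend an expected fraction $\eta$ on replicates, with $q=2$. The ball of squared radius $\hat D$ around $\hat f$ is then honest over all such $f$. Its squared radius is at most a factor close to one times the actual loss, plus $O(\log^2n/(\eta n))$.

For fixed $\eta$, this remainder is negligible against $n^{-2\beta/(2\beta+d)}$ for every $\beta>0$. Any adaptive estimator therefore yields honest balls that adapt over its whole smoothness range. No self-similarity is assumed, and the noise variance need not be known exactly.

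*Normal means.* Given an estimator $\tilde\theta(X)$, let $\check\theta$ be obtained by clipping each $\tilde\theta_i$ to $[X_i-2\sqrt{\log n},X_i+2\sqrt{\log n}]$. With probability at least $1-2/n$, all these intervals contain the true values. On that event, clipping does not increase the loss, and $\bar h=4\sqrt{\log n}$ is admissible.

Apply Theorem 2 with $P$ uniform on $\{1,\dots,n\}$. At cost $N\le n$, the remainder for $d_q(\check\theta,\theta_0)=nD$ is of order at most
$$(n/N)\log^2n\quad(q=2),\qquad\qquad n(\log n/N)^{q/2}\quad(q<2).\tag{5}$$

### 2.4 Sequential replication

A design is *sequential* if the next coordinate to be measured, and the decision to stop, may depend on the observations made so far. This saves one logarithm.

**Theorem 3.** *Let $2\le m\le n$ and $v>0$, and let $\tilde\theta(X)$ be any estimator. There are a sequential design, of cost at most $Cm$ under every $\theta_0$, and a statistic $\hat D$ with the following property. For every $\theta_0\in\mathbb R^n$, with probability at least $1-2e^{-v}-2/n$,*
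$$d_2(\check\theta,\theta_0)\le\hat D\le C\big\{d_2(\tilde\theta,\theta_0)+(1+v)(n/m)\log n\big\}.$$

Take $m$ to be a small multiple of $n$. Take for $\tilde\theta$ the estimator of [6], whose risk on $\ell_0[s]$ is at most $Cs\log(en/s)$. The resulting ball is honest over $\mathbb R^n$ and rate adaptive for every $1\le s\le n$.

### 2.5 Necessity of the design and of the remainder terms

A non-sequential design is a random vector $(w_1,\dots,w_n)$ of numbers of extra measurements, independent of the noise and with a law free of $\theta_0$. It is *deterministic* if this vector is not random.

**Theorem 4.** *Let $n^{3/4}\le N\le n$ and $\epsilon>0$. Take a design of cost at most $N$ at $\theta_0=0$, and a set $\mathcal C$ such that $P_{\theta_0}(\theta_0\in\mathcal C)\ge1-\beta$ for all $\theta_0\in\mathbb R^n$. There is $c=c(\epsilon,q)>0$ such that, for large $n$,*
$$P_0\big(\mathrm{diam}_q(\mathcal C)\ge c\rho\big)\ge1-2\beta-\epsilon,$$
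*where $\rho$ is as follows.*

| | Loss | Design | $\rho$ |
|---|---|---|---|
| (i) | $q=2$ | deterministic | $\sqrt n$ |
| (ii) | $q=2$ | non-sequential | $(n/N)\log^2n$ |
| (iii) | $q=2$ | sequential | $(n/N)\log n$ |
| (iv) | $q<2$ | non-sequential | $nN^{-q/2}$ |

The orders (i)–(iii) are attained, by Fact 2, by (5) and by Theorem 3 respectively. The order (iv) is attained in (5) up to a logarithmic factor. For $q=2$, the floor $\kappa n\alpha_-$ of Theorem 1 matches (ii) up to the arbitrarily slow factor $K_n$.

## 3 Discussion

The excessive-bias condition asks the detectable coordinates to account for the undetectable ones. Random replication enforces this, because it exposes each small coordinate with a probability proportional to its contribution to the loss.

Our results concern experiments whose design can be chosen. For data from (1) alone, Facts 1 and 2 stand. Coverage is averaged over the design, as in survey sampling and randomised trials, and Theorem 4(i) shows that this cannot be avoided. For $q<2$ and $s\ll n^{1-q/2}$, Theorem 4(iv) shows that non-sequential designs still need a restriction such as that of [10].

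The procedure of Theorem 1 is empirical Bayes: the replicates determine $\hat\alpha$, and the posterior is then formed from $X$. We have not proved a version for a hierarchical posterior based on the pooled data.

## 4 Preliminaries to the proofs

In this section and in Section 5.1, (4) is in force and $n\to\infty$. We put
$$t=\sqrt{2\log(1/\alpha)},\qquad e(x)=\min(|x|,t)^q .$$
All $o(\cdot)$ terms are uniform in $\alpha\in[\alpha_-,\alpha_+]$, $x$ and $\theta_0$. Since $t^2\le2\log m$,
$$n\alpha/t^q\ge m\alpha/t^q\ge K_n/2\to\infty.\tag{6}$$
For $W$ distributed as in (2),
$$P(W\ge y)\ge\min(1,y^{-q/2})\quad(0<y\le m^{2/q}),\qquad P(W>y)\le(y-1)^{-q/2}\quad(y>1).\tag{7}$$
In particular, $P(W>y)\le2y^{-q/2}$ for all $y>0$.

The function $a(\cdot,w)$ is even and increasing in $|z|$. Since $E\Lambda_w(\xi)=1$, Jensen's inequality gives $Ea(\xi,w)\le\alpha$.

### 4.1 General properties and thresholds

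**Lemma 1.** *For $w\ge1$ and $z\in\mathbb R$,*
$$c\,w^{-b/2}e^{z^2/2-2|z|}\le\Lambda_w(z)\le e^{z^2/2},\qquad\int|u-z|^4\gamma_z(u)\,du\le C .$$

*Proof.* Let $z\ge0$. The identity $\Lambda_w(z)=e^{z^2/2}\int e^{-(z-\sqrt wu)^2/2}\gamma(u)\,du$ gives the upper bound. Restricting the integral to $z\le\sqrt wu\le z+1$ gives
$$\Lambda_w(z)\ge e^{(z^2-1)/2}\,w^{-1/2}\gamma\big((z+1)/\sqrt w\big),$$
and hence the lower bound. For $w=1$ it also gives $g(z)\ge c\gamma(z+1)$.

In $\int|u-z|^4\phi(z-u)\gamma(u)\,du$, the region $|u|\le1$ contributes at most $C(1+z^4)e^{-(z-1)_+^2/2}\le C\gamma(z+1)$. For $|u|\ge1$ we have $\gamma(u)\le\gamma(z+1)e^{2|u-z|+2}$, because $\log\gamma$ is 2-Lipschitz on $[1,\infty)$. The moment bound follows. ∎

Let $\hat\theta(z)$ be the median of $\pi(\cdot\mid z)$, and set $G_p(z)=\int|u-\hat\theta(z)|^p\,\pi(du\mid z)$.

**Lemma 2.** *For $0<p\le4$ and large $n$:*

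*(a) $\hat\theta(z)=0$ if $a(z)<1/2$, and $|\hat\theta(z)-z|\le t+C$ for all $z$.*

*(b) $|\hat\theta(z)|^p+G_p(z)\le Ca(z)(1+|z|^p)$.*

*(c) $G_p\le Ct^p$ and $\sup_xEG_p(x+\xi)=o(t^p)$.*

*Proof.* By Lemma 1,
$$a(z)\le2e^{-|z|}\quad\text{if }|z|\le t-1,\qquad1-a(z)\le Ce^{-|z|}\quad\text{if }|z|\ge t+3.\tag{8}$$
Choose $C_1$ such that $\gamma_z([z-C_1,z+C_1])\ge3/4$ for all $z$. Then $|\hat\theta(z)-z|\le|z|+C_1$ always, and $|\hat\theta(z)-z|\le C_1$ if $a(z)\ge3/4$. If $a(z)<1/2$, the atom at zero is the median. Together with (8) and Lemma 1, these facts give (a) and (b).

Treating separately the cases $a<1/2$, $1/2\le a<3/4$ and $a\ge3/4$, they also give
$$G_p(z)\le C+C|z|^pa(z)(1-a(z)).$$
By (8), the right side is bounded outside the window $t-1\le|z|\le t+3$. Inside the window it is $O(t^p)$. For positive $z$ in the window,
$$a'(z)=a(1-a)\int u\gamma_z(u)\,du\ge a(1-a)\,t/2 .$$
So the integral of $a(1-a)$ over the window is $O(1/t)$, and $EG_p(x+\xi)\le C+Ct^{p-1}$. ∎

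**Lemma 3.** *Fix $\epsilon\in(0,1/4)$. Let $w\ge1$, and let $F$ be even with $0\le F(z)\le C_0\,a(z,w)(1+z^4)$. For $|\mu|\le(1-2\epsilon)t$,*
$$|EF(\mu+\xi)-EF(\xi)|\le C\alpha^{\epsilon^2/3}\min(\mu^2,1),$$
*where $C$ depends only on $C_0$ and $\epsilon$.*

*Proof.* We have $a(z,w)\le2\alpha e^{z^2/2}$. Splitting according to whether $|\xi|\le\epsilon t$ gives
$$Ea(\mu+\xi,w)\le2\alpha^\epsilon+2\alpha^{\epsilon^2}.$$
By Cauchy–Schwarz, $EF(\mu+\xi)$ and $EF(\xi)$ are both at most $Ct^4\alpha^{\epsilon^2/2}$. This settles the case $|\mu|\ge1$.

For $|\mu|\le1$, the difference equals $E[F(\xi)(e^{-\mu^2/2}\cosh(\mu\xi)-1)]$. Its absolute value is at most $\mu^2E[F(\xi)\cosh\xi]\le C\mu^2\alpha^{1/2}$. ∎

### 4.2 Moments of the score

The probability of detecting a coordinate of size $x$ is measured by
$$\Psi(x)=E\big[a(\sqrt Wx+\xi,W)-a(\xi,W)\big].$$
The conditional expectation given $W$ is nonnegative, because $|\mu+\xi|$ is stochastically larger than $|\xi|$.

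**Lemma 4.** *The following hold.*

*(a) $t^q\Psi(x)\le\min\{t^q,\ (2+o(1))|x|^q+o(\alpha)\}$.*

*(b) $t^q\Psi(x)\ge\{(1+b/2)^{-1}-o(1)\}\,e(x)-o(\alpha)$.*

*(c) $t^q\int\Psi\gamma\to\kappa$.*

*Proof.* Fix $\epsilon\in(0,1/4)$, to be sent to zero at the end. We may assume $x>0$.

*Upper bounds.* By (7),
$$E\min(Wx^2,1)=\int_0^1P(W>y/x^2)\,dy\le\alpha+2x^q\int_\alpha^1\frac{dy}y=\alpha+t^2x^q .$$
Lemma 3 with $F=a(\cdot,W)$ then gives
$$t^q\Psi(x)\le t^qP\big(W>(1-2\epsilon)^2t^2/x^2\big)+o(1)(\alpha+x^q).$$
The first term on the right is at most $2(1-2\epsilon)^{-q}x^q$. Since $\Psi\le1$, this proves (a). For fixed $x$, its upper limit is at most $(1-2\epsilon)^{-q}x^q$, by (7). Dominated convergence gives the upper bound in (c).

*Lower bounds.* Suppose that $x^q\ge\epsilon\alpha$, and define $\lambda$ by
$$\lambda t^2/2=\log(1/\alpha)+b\log_+(1/x).$$
Then $1\le\lambda\le1+b/q+o(1)$. Let $\mu=\sqrt wx$ satisfy $\mu^2\ge(1+\epsilon)\lambda t^2$. Since $w^{-b/2}=(x/\mu)^b$, Lemma 1 gives
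$$\alpha\Lambda_w(z)\ge c\,\mu^{-1}\exp\{z^2/2-2|z|-\lambda t^2/2\}.$$
The right side tends to infinity uniformly over $|z-\mu|\le\sqrt\mu$. Hence $Ea(\mu+\xi,w)\to1$ uniformly over such $w$, while $Ea(\xi,w)\le\alpha$.

By (6), $(1+\epsilon)\lambda t^2/x^2\le m^{2/q}$ for large $n$. So (7) applies, and
$$t^q\Psi(x)\ge(1-o(1))\{(1+\epsilon)\lambda\}^{-q/2}e(x).\tag{9}$$
Now $(1+b/q)^{q/2}\le1+b/2$. If instead $x^q<\epsilon\alpha$, then $t^q\Psi(x)\ge0\ge e(x)-\epsilon\alpha$. This proves (b).

For fixed $x$ we have $\lambda\to1$, so (9) and Fatou's lemma give the lower bound in (c). ∎

The criterion in (3) is concave in $\alpha$. Its derivative is $m\Delta_\alpha/(\alpha(1-\alpha))$, where
$$\Delta_\alpha=\frac1m\sum_{k=1}^m\big\{a(\sqrt{W_k}Y_k,W_k)-\alpha\big\}.$$
Set $A_\alpha=n^{-1}\sum_i\Psi(\theta_{0,i})$ and $B_\alpha=\alpha\int\Psi\gamma$.

**Lemma 5.** *For each $\epsilon>0$, uniformly in $\alpha$ and $\theta_0$,*
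$$P_{\theta_0}\big(|\Delta_\alpha-(A_\alpha-B_\alpha)|>\epsilon(A_\alpha+B_\alpha)\big)\to0 .$$

*Proof.* Write $E_x$ for the expectation over one term of $\Delta_\alpha$ when the selected coordinate equals $x$. Under the prior, $a$ has mean $\alpha$. This reads $E_0a+\alpha\int\Psi\gamma=\alpha$. Hence $E_0(a-\alpha)=-B_\alpha$ and $E\Delta_\alpha=A_\alpha-B_\alpha$.

Put $\varphi=1-\alpha+\alpha\Lambda$, so that $\varphi\,(a-\alpha)=(1-\alpha)(\varphi-1)$ and $E_0\varphi=1$. Then
$$B_\alpha=E_0[(\varphi-1)(a-\alpha)]=\frac{E_0[\varphi\,(a-\alpha)^2]}{1-\alpha}\ge E_0(a-\alpha)^2 .$$
The map $y\mapsto2y-(y-\alpha)^2$ is increasing on $[0,1]$. Stochastic ordering therefore gives $E_x(a-\alpha)^2\le B_\alpha+2\Psi(x)$.

The terms of $\Delta_\alpha$ are independent, so $\operatorname{Var}\Delta_\alpha\le2(A_\alpha+B_\alpha)/m$. By Lemma 4(c) and (6), $mB_\alpha\to\infty$. Chebyshev's inequality concludes the proof. ∎

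### 4.3 Risk bounds for fixed $\alpha$

Let $\mathcal T_\alpha=\sum_ie(\theta_{0,i})$. It is a continuous, nonincreasing function of $\alpha$.

**Lemma 6.** *Fix $C_0>0$. Uniformly over $\alpha$ and $\theta_0$ with $\mathcal T_\alpha\le C_0n\alpha$,*
$$d_q(\hat\theta_\alpha,\theta_0)\le\mathcal T_\alpha+o_P(n\alpha),\qquad r_\alpha=(\kappa+o_P(1))\,n\alpha .$$

*Proof.* We first show that, for $Z=x+\xi$,
$$\begin{aligned}
E|\hat\theta(Z)-x|^q&\le e(x)+o(\alpha+e(x)),\\
EG_q(Z)&=\kappa\alpha+o(\alpha+e(x)),\\
E\big[|\hat\theta(Z)-x|^{2q}+G_{2q}(Z)\big]&\le Ct^q(\alpha+e(x)).
\end{aligned}\tag{10}$$
Fix $\epsilon\in(0,1/4)$, to be sent to zero at the end.

*Large signals.* If $|x|>(1-2\epsilon)t$, then $e(x)\ge(1-2\epsilon)^qt^q$ and $|\hat\theta(Z)-x|\le t+C+|\xi|$. The three bounds follow from this and Lemma 2(c).

*Zero signal.* We have $a\phi\le2\alpha g$, and $g$ has moments of all orders. For fixed $z$, eventually $\hat\theta(z)=0$, and
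$$G_q(z)\phi(z)/\alpha\to\int|u|^q\phi(z-u)\gamma(u)\,du .$$
Lemma 2(b) and dominated convergence give
$$E|\hat\theta(\xi)|^q=o(\alpha),\qquad EG_q(\xi)=(\kappa+o(1))\alpha,\qquad E\big[|\hat\theta(\xi)|^{2q}+G_{2q}(\xi)\big]\le C\alpha .$$

*Small signals.* Let $|x|\le(1-2\epsilon)t$. By Lemmas 2(b) and 3, replacing $\xi$ by $Z$ changes each of the last three expectations by $o(\min(x^2,1))$, which is $o(e(x))$. It remains to use
$$|\hat\theta-x|^q\le(1+\epsilon)e(x)+C_\epsilon|\hat\theta|^q,\qquad|\hat\theta-x|^{2q}\le C\big(t^qe(x)+|\hat\theta|^{2q}\big).$$
This proves (10).

Now let $\vartheta$ be a draw from $\Pi_\alpha(\cdot\mid X)$. Under the joint law of $(X,\vartheta)$, both $d_q(\hat\theta_\alpha,\theta_0)$ and $d_q(\vartheta,\hat\theta_\alpha)$ are sums of independent terms. By (10), the first has mean at most $\mathcal T_\alpha+o(n\alpha)$, and the second has mean $(\kappa+o(1))n\alpha$. Both have variance $O(t^qn\alpha)$, which is $o((n\alpha)^2)$ by (6).

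Chebyshev's inequality gives the first claim. It also shows that $d_q(\vartheta,\hat\theta_\alpha)/(n\alpha)\to\kappa$ in joint probability. By Markov's inequality, the posterior mass of each fixed deviation from $\kappa$ then tends to zero in probability. This gives the claim on the quantile $r_\alpha$. ∎

## 5 Proofs for credible and confidence sets

### 5.1 Proof of Theorem 1

*Step 1, lower bound on $\hat\alpha$.* Fix $M'\in(1+b/2,M)$. We claim that, with probability tending to one,
$$\hat\alpha=\alpha_+\qquad\text{or}\qquad\mathcal T_{\hat\alpha}\le M'\kappa n\hat\alpha.\tag{11}$$
Let $\alpha^*=\inf\{\alpha\in(0,1]:\mathcal T_\alpha\le M'\kappa n\alpha\}$. If $\alpha^*\le\alpha_-$, then (11) always holds.

Otherwise put $\alpha_1=\min(\alpha^*,\alpha_+)$, so that $\mathcal T_{\alpha_1}\ge M'\kappa n\alpha_1$. Lemma 4(b) and (c) give
$$A_{\alpha_1}/B_{\alpha_1}\ge M'/(1+b/2)-o(1),$$
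and the limit of the right side exceeds one. By Lemma 5, $\Delta_{\alpha_1}>0$ with probability tending to one. Concavity then gives $\hat\alpha\ge\alpha_1$, which implies (11).

*Step 2, coverage.* Since $E|\xi|^q\le1<M$, we have $d_q(X,\theta_0)\le Mn$ with probability tending to one. This covers the case $\hat\alpha=\alpha_+$.

In the other case of (11), condition on the design and the replicates. They determine $\hat\alpha$ and are independent of $X$, so Lemma 6 applies at $\alpha=\hat\alpha$. With probability tending to one,
$$d_q(\hat\theta_{\hat\alpha},\theta_0)\le(M'+o(1))\kappa n\hat\alpha\le Mr_{\hat\alpha}.$$

*Step 3, size.* We may assume $\epsilon<1$. Write $R=R_q(\theta_0)$, and let $J$ attain the minimum in its definition. Put
$$\alpha_2=\max\{\alpha_-,\ (1+\epsilon/2)R/(\kappa n)\}<\alpha_+ .$$
Since $R\ge|J|$ and $\kappa\le2$, we have $\alpha_2\ge|J|/(en)$. So at $\alpha=\alpha_2$ we have $|J|t^q\le|J|(2\log(en/|J|))^{q/2}$. Lemma 4(a) and (c) give
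$$nt^qA_{\alpha_2}\le(1+o(1))R+o(n\alpha_2),\qquad nt^qB_{\alpha_2}=(\kappa+o(1))n\alpha_2 .$$
Hence $A_{\alpha_2}/B_{\alpha_2}\le(1+\epsilon/2)^{-1}+o(1)$.

By Lemma 5 and concavity, $\hat\alpha\le\alpha_2$ with probability tending to one. Then (11) and Lemma 6 give $r_{\hat\alpha}\le(\kappa+o_P(1))n\alpha_2$, as required. ∎

### 5.2 Proof of Theorem 2

The Chernoff bounds imply that a binomial variable $S'$ with mean $\nu$ satisfies
$$(1-\epsilon)\nu-v/\epsilon\le S'\le(1+\epsilon)\nu+2v/\epsilon,\tag{12}$$
where each inequality fails with probability at most $e^{-v}$.

Condition on $\hat f$ and put $h=f-\hat f$. Since $W_kV_k^2\ge1$, with probability at least $1-2me^{-\epsilon^2\tau^2/2}\ge1-2/m$ we have $|Y_k-f(x_k)|\le\epsilon\tau V_k$ for all $k$. On this event $S_-\le S\le S_+$, where
$$S_-=\#\{k:|h(x_k)|>(1+\epsilon)\tau V_k\},\qquad S_+=\#\{k:|h(x_k)|>(1-\epsilon)\tau V_k\}.$$
Both counts are binomial.

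The probability $P(V_k^q<y)$ is at most $y$ for all $y\ge0$, and at least $y-1/m$ for $y\le1$. Since $|h|\le\tau$, it follows that
$$ES_-\ge\frac{mD}{(1+\epsilon)^q\tau^q}-1,\qquad ES_+\le\frac{mD}{(1-\epsilon)^q\tau^q}.$$
The lower inequality of (12) for $S_-$ gives $D\le\hat D$. The upper inequality for $S_+$ gives the other bound. ∎

### 5.3 Proof of Theorem 3

Condition on $X$. Put $L=\log n$, $\tau=4\sqrt L$ and $h=\theta_0-\check\theta$.

*Step 1, the design.* We run $m$ independent trials, each a truncated version of Wald's sequential test. In a trial, draw a uniform index $I$, a uniform $U\in(0,1)$ and a uniform sign $\varsigma$. Set $y=\tau\max(U,1/m)^{1/2}$.

Measure coordinate $I$ repeatedly, obtaining $X^{(1)},X^{(2)},\dots$, and form
$$\Sigma_k=\sum_{l\le k}\big\{\varsigma(X^{(l)}-\check\theta_I)-y/2\big\}.$$
This is a Gaussian random walk with drift $\varsigma h_I-y/2$. Stop without a flag as soon as $\Sigma_k\le-1/y$. Otherwise, stop with a flag as soon as $\Sigma_k\ge4L/y$ or $k=\lceil64L/y^2\rceil$. Let $T$ be the duration of the trial.

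*Step 2, one trial.* Given $(I,U,\varsigma)$, there are three cases.

- Suppose $\varsigma h_I\le y/4$. Then $e^{y\Sigma_k/2}$ is a supermartingale, so the walk reaches $4L/y$ with probability at most $n^{-2}$. Also $P(\Sigma_k>-1/y)\le e^{1/4}Ee^{y\Sigma_k/4}\le2e^{-ky^2/32}$. Hence a flag has probability at most $3n^{-2}$, and $ET\le C(1+y^{-2})$.
- Suppose $y/4<\varsigma h_I<y$. Then $T\le1+64L/(y|h_I|)$.
- Suppose $\varsigma h_I\ge y$. Then $e^{-y\Sigma_k}$ is a supermartingale, so a flag has probability at least $1-1/e>1/2$. Also $P(\Sigma_k<4L/y)\le e^{2L}Ee^{-y\Sigma_k/2}\le e^{2L-ky|h_I|/8}$. Hence $ET\le C(1+L/(y|h_I|))$.

*Step 3, cost.* We have $Ey^{-2}\le(1+\log m)/\tau^2\le C$. For $h_I\ne0$,
$$E\Big[\frac L{y|h_I|}\,1\{y<4|h_I|\}\ \Big|\ I\Big]\le\int_0^{16h_I^2/\tau^2}\frac{L\,du}{\tau\sqrt u\,|h_I|}=\frac{8L}{\tau^2}=\frac12 .$$
So $ET\le C$ for every $h$, and the cost is at most $Cm$.

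*Step 4, coverage and size.* Work on the event of Section 2.3, on which $\max_i|h_i|\le\tau$. Put $D=n^{-1}\sum_ih_i^2$. By Step 2, the probability $p$ of a flag satisfies
$$\tfrac14\big(D/\tau^2-1/m\big)\le p\le16D/\tau^2+3n^{-2}.$$
Let $S$ be the number of flags, and set $\hat D=(n\tau^2/m)(8S+16v+1)$. Both bounds of the theorem follow from (12) with $\epsilon=1/2$. ∎

## 6 Proof of the lower bounds

*Reduction.* Suppose that a prior puts mass at least $1-\epsilon/2$ on $\{d_q(\theta,0)\ge\varrho\}$. Suppose also that the law it induces on the design and data is within $\epsilon/2$ of $P_0$ in total variation. By honesty, $\mathcal C$ then contains a point of that set with $P_0$-probability at least $1-\beta-\epsilon$. It contains $0$ with probability at least $1-\beta$. So it is enough to find such a prior, with $\varrho$ a small multiple of $\rho$.

We use independent coordinates that equal $+x$ and $-x$ with probability $\pi/2$ each, and $0$ otherwise. Let $\mathsf H^2$ be the squared Hellinger distance. It is subadditive over products, and $\mathsf H$ bounds the total variation distance.

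Given a non-sequential design, coordinate $i$ contributes at most
$$\min\{2\pi,\ \pi^2(\cosh\lambda_i-1)\},\qquad\lambda_i=(1+w_i)x^2,\tag{13}$$
to $\mathsf H^2$. The two terms are the total variation bound and the chi-square bound. For such designs it suffices to make the expected sum of (13) small. Below, $c\le1$ is a small constant.

*Proof of (i).* At least $n/2$ coordinates have $w_i\le2$. On these take $\pi=1$ and $x^2=c/\sqrt n$, and set the others to zero. Then $\mathsf H^2\le9c^2$ and $d_2(\theta,0)\ge c\sqrt n/2$.

*Proof of (iv).* Take $\pi=1$ and $x^2=c/N$. The bound (13) is at most $2\min(\lambda_i,\lambda_i^2)$. Separating $w_i\ge1$ from $w_i=0$, its expected sum is at most $4Nx^2+2nx^4=4c+o(1)$. Also $d_q(\theta,0)=n(c/N)^{q/2}$.

*A family of priors for (ii) and (iii).* Let $\mathcal J$ be the set of integers $j$ with $n^{1/16}\le2^j\le n^{1/8}$, so that $|\mathcal J|\asymp\log n$. For $j\in\mathcal J$, put
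$$x_j^2=2^{-j},\qquad\pi_j=c\rho\,2^j/n\le n^{-5/8}\log^2n .$$
Under each of these priors, $d_2(\theta,0)$ has mean $c\rho\to\infty$ and variance at most $c\rho$. So it exceeds $c\rho/2$ with probability tending to one. We show that the design cannot detect all of these priors.

*Proof of (ii).* Coordinates with $\lambda_i\le\frac18\log n$ contribute at most $n\pi_j^2n^{1/8}=o(1)$ in total. Any other coordinate has $w_i\ge1$ and $2^j<16w_i/\log n$, and contributes at most $2\pi_j$. Summing over coordinates and scales,
$$\sum_{j\in\mathcal J}\sum_i2\pi_j\,P\big(2^j<16w_i/\log n\big)\le\frac{64\,c\rho N}{n\log n}=64\,c\log n .$$
So for some $j$, the expected sum of (13) is at most $Cc+o(1)$.

*Proof of (iii).* Represent the measurements of coordinate $i$ as the successive unit increments of a Brownian path $\omega^i$ with drift $\theta_i$. The procedure reads this path up to time $T_i=1+w_i$.

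Fix $j$, and let $\sigma_{ij}$ be the first time at which $|\omega^i|=1/x_j$. Let $Q$ be the joint law of $\theta$, the paths and the auxiliary randomness under the $j$th prior. Let $Q'$ be the same law, except that each drift is switched off at time $\sigma_{ij}$.

By Girsanov's theorem, under $Q'$ the paths have density $\prod_i(1-\pi_j+\pi_j\Gamma_i)$ with respect to $P_0$, where
$$\Gamma_i=\cosh(1)\,e^{-x_j^2\sigma_{ij}/2}\in[0,2].$$
Each factor has chi-square divergence at most $\pi_j^2$. So the two laws of the paths are within $\pi_j\sqrt n=o(1)$ in total variation.

Couple $Q$ and $Q'$ through the same $\theta$ and the same driving noise. The procedure reads the same data under both, unless under $Q'$ some $i$ has $\theta_i\neq0$ and $T_i>\sigma_{ij}$. Under $Q'$, given the paths, $\theta_i\ne0$ has probability at most $4\pi_j$. The coupling therefore fails with probability at most
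$$E_{Q'}\min\Big(1,\ 4\pi_j\sum_i1\{T_i>\sigma_{ij}\}\Big)\le o(1)+4\pi_j\sum_iP_0(T_i>\sigma_{ij}).\tag{14}$$

Put $\Omega_i=\max_{1\le u\le T_i}|\omega^i_u-\omega^i_1|$. Under $P_0$, $T_i$ is a stopping time for the filtration of $\omega^i$ enlarged by all other paths and the auxiliary randomness. Doob's inequality and Wald's identity give $E_0\Omega_i^2\le4E_0w_i$.

If $T_i>\sigma_{ij}$, then either $2^j\le4\Omega_i^2$ or $\max_{u\le1}|\omega^i_u|\ge2^{j/2}/2$. The second event has probability at most $4\exp(-n^{1/16}/8)$, and contributes $o(1)$ to (14). For the first,
$$\sum_{j\in\mathcal J}\pi_j\sum_iP_0(2^j\le4\Omega_i^2)\le\frac{8c\rho}n\sum_iE_0\Omega_i^2\le\frac{32\,c\rho N}n=32\,c\log n .$$
So for some $j$, the bound (14) is at most $Cc+o(1)$. The same bound then holds for the total variation distance between the laws of the observed data under $Q$ and under $P_0$.

In each of the four cases, a small enough $c$ completes the proof of Theorem 4. ∎
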